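\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\bb{{\mathfrak b}}
\def\zz{{\mathfrak z}}
\def\om{\omega}
\def\sq{\subseteq}
\def\res{{\upharpoonright}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\dom{\operatorname{dom}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\large Making sets relatively Borel by labelling the binary tree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

\begin{quote}
Let $\zz$ be the least size of a partial function from $2^\om$ to $2^\om$
with no Borel extension, and let $\bb$ be the bounding number. We give a
short proof of Miller's theorem that $\bb<\zz$ is consistent. A set of
reals is coded by the parity of the lower limit of a generic labelling of
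the binary tree, and one compactness argument keeps $\bb$ small.

A product of the same partial orders also gives Miller's example of a set
of reals of bounded Borel order having a relatively analytic subset that
is not relatively coanalytic. No iteration is needed for this.
\end{quote}

If all subsets of $X\sq 2^\om$ are Borel in $X$, then every
$f:X\to 2^\om$ has a Borel extension $g$: take Borel sets $B_n$ with
$B_n\cap X=\{x: f(x)(n)=1\}$, and let $g(x)(n)=1$ iff $x\in B_n$.
So to get $\zz>\om_1$ it suffices to make $A$ Borel in $X$ whenever
$A\sq X\sq 2^\om$ and $|X|\leq\om_1$.

Zapletal \cite{zap} asked whether $\zz$ can be larger than $\bb$, and
Miller \cite{miller} showed that it can.

\begin{theorem}[Miller]\label{main}
If ZFC is consistent, then so is ZFC together with $\bb=\om_1$ and
$\zz=\om_2$.
\end{theorem}

A \emph{labelling of height $n$} is a function $s:2^{<n}\to\om$. For
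$A\sq 2^\om$, let $\QQ(A)$ consist of the pairs $(s,u)$ such that
\begin{enumerate}
\item $s$ is a labelling of finite height,
\item $u$ is a finite partial function from $2^\om$ to $\om$, and
\item for $x\in\dom u$, the number $u(x)$ is odd iff $x\in A$.
\end{enumerate}
The pair promises that all further labels along $x$ will be at least
$u(x)$. That is, $(t,v)\leq(s,u)$ iff $t\supseteq s$, $v\supseteq u$, and
$$t(\sigma)\geq u(x)\quad\mbox{whenever }
\sigma\in\dom t\setminus\dom s,\;\; x\in\dom u,\;\; \sigma\sq x.
\eqno(*)$$
We can always increase the height of a condition by giving the new nodes
large labels. Note also that two conditions $(s,u)$ and $(t,v)$ have the
common extension $(t,u\cup v)$ provided that
$$s\sq t,\quad u\cup v\mbox{ is a function,}\quad\mbox{and $(*)$ holds.}
\eqno(**)$$

The plan of the proof is that of \cite{miller}: iterate a ccc forcing
which makes a given set relatively ${\bf\Sigma}^0_3$, and use compactness
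to control $\bb$. This use of compactness goes back to Miller's work on
eventually different forcing \cite{some}; for an abstract version see
Mej\'{\i}a \cite{mejia}. Promises along branches come from the almost
disjoint coding of Jensen and Solovay \cite{js}. Describing a function by
upper or lower limits of a labelling is also a known device, see
\cite{limsup}, and reading off the parity is familiar from parity games.

What is gained by using $\QQ(A)$ is that a promise of the wrong parity can
be made legal by adding $1$, which only strengthens it. So every point of
the relevant compact space yields a condition, whatever $A$ is. This
removes the countable sets of reals attached to names in \cite{miller},
together with the suborders, the templates over them, and the reduction of
arbitrary conditions to templates.

For $G$ a $\QQ(A)$-generic filter over $V$, let $c:2^{<\om}\to\om$ be the
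union of the labellings in $G$, and put
$$\ell(x)=\liminf_{m\to\infty}c(x\res m).$$

\begin{lemma}\label{code}
If $(s,u)\in G$ and $x\in\dom u$, then $\ell(x)=u(x)$. Consequently $A$ is
relatively ${\bf\Sigma}^0_3$ in $V\cap 2^\om$.
\end{lemma}
\proof
By $(*)$ we have $\ell(x)\geq u(x)$. Given $(t,v)\leq(s,u)$, take any $m$
so large that $x\res m$ is outside $\dom t$ and lies on no other member of
$\dom v$. We may extend $(t,v)$ to height $m+1$ by giving $x\res m$ the
label $u(x)$ and all other new nodes large labels. By genericity,
$c(x\res m)=u(x)$ infinitely often.

Any $x\in V\cap 2^\om$ can be put into the domain of $u$, so $A$ is the
set of ground model $x$ for which $\ell(x)$ is an odd integer. Finally,
each set $\{x:\ell(x)=k\}$ is the intersection of an $F_\sigma$ and a
$G_\delta$.
\qed

Call a condition $(s,u)$ of height $n$ \emph{separated} if the nodes
$x\res n$, for $x\in\dom u$, are distinct. In that case its \emph{type} is
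$$\bigl(s,\;\{(x\res n,u(x)):x\in\dom u\}\bigr).$$

\begin{lemma}\label{ccc}
$\QQ(A)$ has the countable chain condition.
\end{lemma}
\proof
Increasing the height shows that the separated conditions are dense. There
are countably many types, and two conditions of the same type satisfy
$(**)$.
\qed

The next lemma is the main point.

\begin{lemma}\label{bound}
For every type $T$ and every name $\tau$ for a natural number there is
$k<\om$ such that no condition of type $T$ forces $\tau>k$.
\end{lemma}
\proof
Let $T=(s,\{(\sigma_j,k_j):j<N\})$ and let $K_T$ be the compact space
$\prod_{j<N}[\sigma_j]$. For $y=(y_j:j<N)\in K_T$ define a condition
$p_y=(s,u_y)$ by \emph{rounding up}: $u_y(y_j)$ is whichever of $k_j$ and
$k_j+1$ has the parity required at $y_j$. The conditions of type $T$ are
those $p_x$ for which $u_x(x_j)=k_j$ for all $j$.

For each $y\in K_T$ choose $q_y=(t,v)\leq p_y$ deciding $\tau$. Let $O_y$
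be the open neighborhood of $y$ consisting of all $x\in K_T$ such that for
every $j<N$
\begin{enumerate}
\item $x_j\notin\dom v\setminus\{y_j\}$, and
\item $x_j$ and $y_j$ have the same initial segments in $\dom t$.
\end{enumerate}
If $x\in O_y$ and $p_x$ has type $T$, then $p_x$ is compatible with $q_y$.
To see this we check $(**)$. If $x_j\in\dom v$, then $x_j=y_j$ by (1), so
$v(x_j)=u_y(y_j)=u_x(x_j)$. If $\sigma\in\dom t\setminus\dom s$ lies on
$x_j$, then it lies on $y_j$ by (2), so
$$t(\sigma)\geq u_y(y_j)\geq k_j=u_x(x_j).$$

Finitely many of the $O_y$ cover $K_T$. Let $k$ be the largest of the
values which the corresponding $q_y$ give to $\tau$.
\qed

\noindent Proof of Theorem \ref{main}

\noindent
Assume GCH in $V$. Let $(\PP_\alpha:\alpha\leq\om_2)$ be a finite support
iteration whose $\alpha$th step is $\QQ(A_\alpha)$. Let $G_\alpha$ be the
generic filter on $\PP_\alpha$ and $V_\alpha=V[G_\alpha]$. The iteration
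is ccc, and the continuum is at most $\om_2$ in $V_{\om_2}$. By the usual
bookkeeping (as for Martin's Axiom, \cite[Chapter VIII]{kunen}) we arrange
that each $A\sq 2^\om$ of size at most $\om_1$ in $V_{\om_2}$ is
$A_\alpha$ for cofinally many $\alpha$. If $A\sq X\sq 2^\om$ and
$|X|\leq\om_1$, take such an $\alpha$ with $X\sq V_\alpha$. Then $A$ is
Borel in $X$ by Lemma \ref{code}. Hence $\zz=\om_2$.

That $\bb=\om_1$ follows from Lemma \ref{bound} by a standard argument
(compare \cite[Section 6.5]{bj}), which we give in full. Write $f\leq g$
if $f(m)\leq g(m)$ for all $m$. In $V$, list $\om^\om$ as
$\{h_\eta:\eta<\om_1\}$, and for $\xi<\om_1$ choose $f_\xi$ such that
$f_\xi\not\leq h_\eta$ for all $\eta<\xi$. We show by induction on
$\alpha\leq\om_2$ that
$$\mbox{for every }g\in\om^\om\cap V_\alpha\mbox{ the set }
H(g)=\{\xi:f_\xi\leq g\}\mbox{ is countable.}$$
This suffices: each $g$ has only countably many finite modifications, so
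no $g$ eventually dominates all the $f_\xi$.

For $\alpha=0$ this is the choice of the $f_\xi$, and no new reals appear
at limits of uncountable cofinality.

For $\alpha=\beta+1$, work in $V_\beta$ with a $\QQ(A_\beta)$-name
$\dot g$ for $g$. Let $g_T(m)$ be the bound that Lemma \ref{bound} gives
for $T$ and $\dot g(m)$. If $f_\xi\leq g$, then a condition of some type
$T$ forces this, and so $f_\xi\leq g_T$. Thus $H(g)$ is contained in the
countable set $\bigcup_T H(g_T)$.

For $\alpha$ of cofinality $\om$, take a $\PP_\alpha$-name $\dot g$ for
$g$. Then $H(g)$ is the increasing union, over $\beta<\alpha$, of the sets
$$H_\beta=\{\xi:\exists p\in G_\beta\;\;
p\Vdash_{\PP_\alpha}f_\xi\leq\dot g\}\in V_\beta.$$
The pointwise supremum of $\{f_\xi:\xi\in H_\beta\}$ is at most $g$, hence
finite, and it belongs to $V_\beta$. So each $H_\beta$ is countable by the
induction hypothesis, and therefore so is $H(g)$.
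\qed

\noindent Remark.
The level ${\bf\Sigma}^0_3$ is the same as in \cite{miller} and cannot be
lowered. By an argument of Rothberger, presented there, if all subsets of
all sets of reals of size $\om_1$ are relatively $F_\sigma$, then
$\bb>\om_1$.

\bigskip
The other theorem of \cite{miller} settles a problem of Mauldin
\cite[Problem 7.8]{prob}. Miller derives it from a theorem of Zapletal
\cite{zap} on countable support iterations, after using compactness to
show that being a maximal antichain is an analytic property. We keep the
idea that compactness makes the forcing relation simply definable, but
use a product, which can be analyzed directly.

\begin{theorem}[Miller]\label{second}
In some ccc extension there is a set $X\sq 2^\om$ of bounded Borel order
with a relatively analytic subset that is not relatively coanalytic, and
hence not relatively Borel.
\end{theorem}

Let $\PP$ be the finite support product of the $\QQ(B)$ over all Borel
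sets $B\sq 2^\om$. Separated conditions and their types are defined
coordinatewise. The proof of Lemma \ref{ccc} and the $\Delta$-system lemma
show that $\PP$ is ccc.

When $t$ is at least as high as $s$, $(**)$ is also necessary for $(s,u)$
and $(t,v)$ to be compatible, and $(t,u\cup v)$ is then their greatest
lower bound. So for each countable family $I$ of Borel sets, the
subproduct $\PP_I$ is a standard Borel space on which compatibility and
the meet $p\wedge q$ of compatible conditions are Borel. Countable subsets
of $\PP_I$ are coded by sequences, with blank entries allowed.

We use the Arsenin--Kunugui theorem \cite[18.18]{kechris}: if $Y$ is
standard Borel, $K$ is Polish, and $R\sq Y\times K$ is Borel with
$\sigma$-compact sections $R_y$, then the projection of $R$ to $Y$ is
Borel, and a Borel function on this projection selects a point of each
$R_y$.

\begin{lemma}\label{neg}
For countable $I$ there is a Borel operation $\Sigma\mapsto\Sigma^*$ on
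countable subsets of $\PP_I$ such that no member of $\Sigma^*$ is
compatible with a member of $\Sigma$, and $\Sigma\cup\Sigma^*$ is predense
in $\PP_I$.
\end{lemma}
\proof
Fix a type $T$ of $\PP_I$. List the pairs occurring in its various
coordinates as $(\sigma_j,k_j)$, $j<N$, and define $K_T$ and the
conditions $p_x$ as in Lemma \ref{bound}. For $q\in\PP_I$, let $F_q$ be
the set of $x\in K_T$ for which one of the following happens at some
coordinate common to $T$ and $q$. Here $s$ is the labelling of $T$ at that
coordinate, $(t,v)$ is the entry of $q$ there, and $j$ is some index
belonging to that coordinate.
\begin{enumerate}
\item $s$ and $t$ disagree at a node, or $t\sq s$ and $s$ breaks a promise
of $(t,v)$.
\item $t(\sigma)<k_j$ for some $\sigma\in\dom t\setminus\dom s$ lying on
$x_j$.
\item $x_j\in\dom v$ and $v(x_j)\notin\{k_j,k_j+1\}$.
\end{enumerate}
The set $F_q$ is closed, and the relation $x\in F_q$ is Borel. If
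$x\in F_q$, then $p_x$ is incompatible with $q$. When $p_x$ has type $T$
the converse holds by $(**)$, since $v(x_j)$, if defined, then has the
parity of $k_j$ and cannot be $k_j+1$.

Whenever the compact set $\bigcap_{q\in\Sigma}F_q\sq K_T$ is nonempty,
select a point $y(T)$ of it as a Borel function of $\Sigma$. Let
$\Sigma^*$ consist of the conditions $p_{y(T)}$ so obtained. They are
incompatible with all members of $\Sigma$. If a condition $p_x$ of type
$T$ is incompatible with all members of $\Sigma$, then
$x\in\bigcap_{q\in\Sigma}F_q$. So $y(T)$ is defined, and $p_{y(T)}$ is
compatible with $p_x$ by $(**)$. This proves predensity.
\qed

Thus a generic filter meets exactly one of $\Sigma$ and $\Sigma^*$. In
particular the relation ``$q$ forces that the generic filter meets
$\Sigma$'' is Borel in $(q,\Sigma)$, since it says that $q$ is
incompatible with every member of $\Sigma^*$.

\medskip\noindent Proof of Theorem \ref{second}

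\noindent
Let $G$ be $\PP$-generic over $V$ and let $X=V\cap 2^\om$. Call a subset
of $X$ \emph{old} if it belongs to $V$ and is Borel there. By Lemma
\ref{code}, old sets are ${\bf\Sigma}^0_3$ in $X$, and by taking
complements they are also ${\bf\Pi}^0_3$ in $X$.

\medskip\noindent{\bf Claim 1}.
Every relatively Borel subset of $X$ in $V[G]$ has the form
$$Z_\Sigma=\{x\in X: G\cap\Sigma(x)\neq\emptyset\},$$
where $x\mapsto\Sigma(x)$ is, in $V$, a Borel map into the countable
subsets of some $\PP_I$ with $I$ countable.

\medskip
Clopen sets have this form, and Lemma \ref{neg} takes care of complements.
Suppose that $(\Sigma_n:n<\om)\in V[G]$ is a sequence of such maps. Take a
name for it, and for each $n$ a maximal antichain deciding the $n$th term.
By ccc this gives a sequence $((r_i,\Sigma'_i):i<\om)$ in $V$ with
$$\{\Sigma_n:n<\om\}=\{\Sigma'_i:r_i\in G\}.$$
Then $\bigcup_n Z_{\Sigma_n}=Z_\Sigma$, where $\Sigma(x)$ consists of all
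the meets $r_i\wedge q$ with $q\in\Sigma'_i(x)$ compatible with $r_i$.

\medskip\noindent{\bf Claim 2}.
Each $Z_\Sigma$ is ${\bf\Sigma}^0_5$ in $X$. So the Borel order of $X$ is
at most $5$.

\medskip
At a coordinate with generic labelling $c$, a condition $(s,u)$ of height
$n$ is in the generic filter iff $s\sq c$ and, for each $y\in\dom u$,
$$c(y\res m)\geq u(y)\mbox{ for all }m\geq n,
\mbox{ with equality infinitely often.}$$
Necessity follows from $(*)$ and Lemma \ref{code}. For sufficiency, take
$(t,v)$ in the filter with height at least $n$ and
$\dom v\supseteq\dom u$. Lemma \ref{code} gives $v\supseteq u$, so
$(t,v)\leq(s,u)$.

Now $Z_\Sigma$ is a countable union of sets $\{x\in D:q(x)\in G\}$ with
$D$ old and $q:D\to\PP_I$ Borel in $V$. Splitting $D$ into countably many
old sets, we may assume that $q(x)$ has fixed support, labellings and
promised values, so that only its finitely many points $y_j(x)$ vary with
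$x$. Any requirement on $c(y_j(x)\res m)$ for a single $m$ defines a
finite union of old sets $\{x\in D:y_j(x)\res m=\sigma\}$. Hence the
description above shows that $\{x\in D:q(x)\in G\}$ is ${\bf\Pi}^0_4$
in $X$.

\medskip\noindent{\bf Claim 3}.
If $A\sq 2^\om$ is analytic but not coanalytic in $V$, then in $V[G]$ it
is relatively analytic but not relatively coanalytic in $X$.

\medskip
By absoluteness, $A$ is the trace on $X$ of the analytic set with the same
code. Suppose that $\dot S$ names a tree on $2\times\om$ and that $p$
forces
$$X\setminus A=\{x\in X:\dot S_x\mbox{ has an infinite branch}\}.$$
By ccc there are countable sets $\Sigma_{\sigma,\eta}\sq\PP$ such that it
is forced that $(\sigma,\eta)\in\dot S$ iff the generic filter meets
$\Sigma_{\sigma,\eta}$. Fix a countable $I$ such that $\PP_I$ contains $p$
and all these sets. Well-foundedness is absolute, so for $x\in X$ we have
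$x\notin A$ iff $p$ forces in $\PP_I$ that $\dot S_x$ has an infinite
branch.

This in turn holds iff there are countable sets $\Gamma_\eta\sq\PP_I$, for
$\eta\in\om^{<\om}$, such that $\Gamma_\emptyset=\{p\}$ and every
$q\in\Gamma_\eta$ forces the generic filter to meet both
$$\Sigma_{x\res|\eta|,\,\eta}\qquad\mbox{and}\qquad
\bigcup_{k<\om}\Gamma_{\eta^\frown k}.$$
Indeed, given such sets, a generic filter containing $p$ builds a branch
one step at a time. Conversely, given a name $\dot b$ for a branch, let
$\Gamma_\eta$ for $\eta\neq\emptyset$ be a maximal antichain among the
conditions below $p$ that force $\eta\sq\dot b$.

By the observation after Lemma \ref{neg}, the existence of such sets is a
${\bf\Sigma}^1_1$ property of $x$ in $V$. So $A$ is coanalytic in $V$, a
contradiction. This proves Claim 3 and the theorem.
\qed

\end{document}
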